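# The exact order of the smallest sample with the moments of a multivariate normal distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the smallest size of a point set in $\mathbb R^d$ whose empirical moments up to order $t$ are those of the standard normal distribution. For each fixed $d\ge2$, this size is of order $t^{d/6}(\log t)^{(d-1)/3}\exp(t-at^{1/3})$ as $t\to\infty$, where $a=3.7115\ldots$ is given by the first zero of the Airy function. Such sets, known as equal-weight Gaussian $t$-designs, exist for every sample size above a constant multiple of this quantity. The lower bound extends to the reciprocal of the smallest weight of any positive cubature formula. Because of the logarithmic factor, the usual bound by the Christoffel function does not give the right order.

AMS 2020 classification numbers: 65D32, 05B30, 62E17, 33C45.

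## 1. Introduction

How many equally weighted points are needed to reproduce the moments of a probability distribution? Contributions to this question include Bernstein (1937), Gautschi (1975), Delsarte et al. (1977), Seymour and Zaslavsky (1984), Korevaar and Meyers (1993), Kuijlaars (1993), Peled (2010) and Kane (2015). The exact order of growth was obtained by Bondarenko et al. (2013) for the uniform distribution on a sphere, by Gilboa and Peled (2017) for doubling weights on an interval, and by Gariboldi and Gigante (2021) for compact Riemannian manifolds. All three results concern compactly supported distributions. In this paper we solve the problem for the multivariate normal distribution.

To fix notation, let $X$ have the standard normal distribution $\mathrm N_d(0,\mathrm I_d)$. Write $\|\cdot\|$ for the Euclidean norm and $\Pi_t$ for the space of real polynomials on $\mathbb R^d$ of degree at most $t$. Points $x_1,\dots,x_n$ and weights $w_1,\dots,w_n>0$ form a *positive cubature formula of degree $t$* if
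$$
\sum_{i=1}^n w_iP(x_i)=\mathbb E\,P(X),\qquad P\in\Pi_t. \tag{1.1}
$$
If all weights equal $1/n$, we call $x_1,\dots,x_n$ a *Gaussian $t$-design*. For this notion and its weighted version, see Bannai and Bannai (2005) and Dillon (2025). In terms of the empirical moment generating function, a design is a sample for which
$$
\frac1n\sum_{i=1}^n\exp(s^\top x_i)-\exp(\|s\|^2/2)=O(\|s\|^{t+1})\quad\text{as } s\to0 .
$$
Let $N_d(t)$ be the smallest size of a Gaussian $t$-design.

Denote by $-a_1>-a_2>\dots$ the zeros of the Airy function $\mathrm{Ai}$, and put $a=2^{2/3}a_1=3.7115\ldots$. Gautschi (1975) applied an argument of Bernstein (1937) to the Hermite and Laguerre weights. Used for a single coordinate, it gives a lower bound for $N_d(t)$ of order $t^{1/6}\exp(t-at^{1/3})$. In the other direction, Diakonikolas et al. (2025) deduced $N_1(t)\le 2^{O(t)}$ from a theorem of Kane (2015), and Cartesian products then give $N_d(t)\le2^{O(dt)}$. Dillon (2025) studies the complementary case of fixed $t$ and $d\to\infty$. We know of no earlier result that determines even the exponential rate of $N_d(t)$.

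We show that, for each $d\ge2$, the exact order of $N_d(t)$ is
$$
\Phi_d(t)=t^{d/6}(\log t)^{(d-1)/3}\exp\big(t-at^{1/3}\big). \tag{1.2}
$$
The logarithmic factor is a multivariate phenomenon. A design of nearly minimal size has a thin outermost layer, and we prove that this layer must behave like a spherical design of strength about $t^{2/3}(\log t)^{1/3}$. Conversely, this strength suffices for the outermost points, although it is much smaller than $t$.

Section 2 collects facts on the distribution of $\|X\|^2/2$. We prove the lower bound in Section 3 and construct designs of matching size in Section 4. Section 5 summarizes the results and mentions what remains open. Throughout, $d\ge2$ is fixed and degrees are sufficiently large. The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

## 2. The radial distribution

For $x\ne0$, put $y=\|x\|^2/2$ and $\theta=x/\|x\|$. The direction $X/\|X\|$ has the uniform distribution $\sigma$ on the unit sphere $\mathbb S$. It is independent of $\|X\|^2/2$, which has the gamma distribution
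$$
\mu(\mathrm dy)=\frac{y^\alpha \mathrm e^{-y}}{\Gamma(\alpha+1)}\,\mathrm dy,\qquad \alpha=\frac d2-1\ge0 .
$$
The restrictions to $\mathbb S$ of the elements of $\Pi_s$ form a space $\Pi_s(\mathbb S)$ whose dimension is of order $s^{d-1}$. Its reproducing kernel in $L^2(\sigma)$ equals this dimension on the diagonal.

Write $L_k^{(\nu)}$ for the Laguerre polynomials. Let $p_k$ be the multiple of $L_k^{(\alpha)}$ that has norm one in $L^2(\mu)$ and a positive leading coefficient. Let $y_{k,1}>\dots>y_{k,k}$ be its zeros, and put $K_k=p_0^2+\dots+p_k^2$. The Gauss rule $G_k$ has the nodes $y_{k,j}$ and is exact for $\mu$ up to degree $2k-1$. Its weight at $y=y_{k,j}$ is
$$
\lambda_{k,j}=\frac1{K_{k-1}(y)}=\frac1{K_k(y)}=\frac{y}{k(k+\alpha)\,p_{k-1}(y)^2}=\frac{\binom{k+\alpha}{k}}{y\,\{(L_k^{(\alpha)})'(y)\}^2}. \tag{2.1}
$$
For these and other standard facts on orthogonal polynomials, see Szegő (1975).

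By Theorem 8.22.8 of Szegő (1975), for $y=4k+2\alpha+2+2^{2/3}(4k)^{1/3}u$ we have
$$
\mathrm e^{-y/2}L_k^{(\alpha)}(y)=(-1)^k2^{-\alpha-1/3}k^{-1/3}\big(\mathrm{Ai}(u)+O(k^{-2/3})\big),
$$
uniformly for $u$ in bounded subsets of $\mathbb C$. The largest zeros satisfy
$$
y_{k,j}=4k+2\alpha+2-2^{2/3}a_j(4k)^{1/3}+o(1),\qquad j=1,2, \tag{2.2}
$$
see Olver et al. (2010, §18.16). In particular, $y_{k,1}\le4k$ for large $k$. The Airy approximation may be differentiated because it holds for complex $u$. The last expression in (2.1) then gives, for some $c_\alpha>0$,
$$
\lambda_{k,1}\sim c_\alpha k^{\alpha+1/3}\exp(-y_{k,1}). \tag{2.3}
$$
Since $2(d-1)/3-\alpha-1/3=d/6$, it follows that
$$
\frac{\big(m^{2/3}(\log m)^{1/3}\big)^{d-1}}{\lambda_{m,1}}\asymp\Phi_d(t)\qquad\text{if } m=t/4+O(1). \tag{2.4}
$$

We also need some crude bounds. Recall that $(L_k^{(\nu)})'=-L_{k-1}^{(\nu+1)}$, and that $|L_k^{(\nu)}(y)|\le\binom{k+\nu}{k}\mathrm e^{y/2}$ for $y,\nu\ge0$ (Olver et al., 2010, §18.14). Hence
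$$
\Big|\frac{\mathrm d^j}{\mathrm dy^j}\big(p_k(y)\mathrm e^{-y/2}\big)\Big|\le k^C\quad(0\le j\le3),\qquad K_k(y)\le k^C\mathrm e^{y},\qquad y\ge0. \tag{2.5}
$$
Moreover,
$$
\lambda_{k,j}\le k^C\exp(-y_{k,j}),\qquad y_{k,j}\ge1/k,\qquad 1\le j\le k. \tag{2.6}
$$
For the first inequality, note that all derivatives of $\mathrm e^{(1-1/k)y}$ are positive. Thus $G_k$ underestimates the integral of this function, which is $k^{\alpha+1}$, and it remains to use $y_{k,j}\le4k$. The second inequality follows from $\sum_j1/y_{k,j}=k/(\alpha+1)$.

Finally, we use the following consequence of the maximum principle.

**(D)** If $u''=Vu$ on $[r_0,\infty)$, where $V\ge b^2$ for some $b>0$, and if $u(r)\to0$ as $r\to\infty$, then $|u(r)|\mathrm e^{br}$ is nonincreasing on $[r_0,\infty)$.

Indeed, for $r_1\ge r_0$, the functions $\pm u(r)-|u(r_1)|\mathrm e^{-b(r-r_1)}$ cannot have a positive maximum on $[r_1,\infty)$.

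## 3. The lower bound

The result of this section does not require equal weights.

**Theorem 3.1.** *Every positive cubature formula (1.1) of sufficiently large degree $t$ satisfies*
$$
\min_i w_i\le C/\Phi_d(t).
$$
*In particular, $N_d(t)\ge c\,\Phi_d(t)$.*

**Remark 3.2.** The standard way to bound a weight is the inequality $1/w_i\ge\mathcal K(x_i,x_i)$. Here $\mathcal K$ is the reproducing kernel of $\Pi_{\lfloor t/2\rfloor}$ under $\mathrm N_d(0,\mathrm I_d)$, so that $1/\mathcal K(x,x)$ is the Christoffel function. With $m=\lfloor t/4\rfloor$, some node must lie on or outside the sphere $\|x\|^2/2=y_{m,1}$. On this sphere, $\mathcal K(x,x)$ is of order $t^{d/6}\exp(t-at^{1/3})$, by the edge asymptotics of Dean et al. (2015) and Deleporte and Lambert (2021). Theorem 3.1 improves this bound by the factor $(\log t)^{(d-1)/3}$. This remark is not used below.

For the rest of the section, put $m=\lfloor t/4\rfloor$, $y_0=y_{m,1}$, $\lambda=\lambda_{m,1}$ and $\Lambda=m^{1/100}$. As in Bernstein's argument, we start from the polynomial
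$$
q(y)=\prod_{j=2}^m\frac{y-y_{m,j}}{y_0-y_{m,j}} .
$$
The Gauss rule gives
$$
\int q^2\,\mathrm d\mu=\lambda,\qquad \int(y-y_0)\,q(y)^2\,\mu(\mathrm dy)=0. \tag{3.1}
$$
The next lemma provides an analogue of $q$ for each spherical harmonic of moderate degree.

**Lemma 3.3.** *There is $c_0>0$ such that the following holds for large $m$, with $J=\lfloor c_0m^{2/3}(\log m)^{1/3}\rfloor$. For $0\le\ell\le J$ there is a function $\rho_\ell(y)=y^{\ell/2}g_\ell(y)$, where $g_\ell$ is a real polynomial with $\ell+2\deg g_\ell\le2m$, such that $\rho_0=q$, $\rho_\ell(y_0)=1$, and*

a) $\int\rho_\ell^2\,\mathrm d\mu\le\Lambda^2\lambda$,

b) $q(y)\ne0$ *and* $|\rho_\ell(y)/q(y)|\le2\Lambda$ *for all complex $y$ with* $|y-y_0|\le m^{1/4}$.

**Proof.** Put $\kappa=c_0(\log m)^{1/3}$. We take $m$ large in terms of $c_0$, so that in particular $\kappa\ge1$. The constants below do not depend on $c_0$ or $\ell$.

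Let $\nu=\alpha+\ell$ and $k=\lfloor m-\ell/2\rfloor$, and let $z$ be the largest zero of $L_k^{(\nu)}$. By Gauss quadrature,
$$
z=\max_{\deg g\le k-1}\frac{\int_0^\infty g(y)^2y^{\nu+1}\mathrm e^{-y}\,\mathrm dy}{\int_0^\infty g(y)^2y^{\nu}\mathrm e^{-y}\,\mathrm dy}.
$$
If $\ell$ is even, then $y^{\ell/2}g$ has degree at most $m-1$, and thus $z\le y_0$. If $\ell$ is odd, then $y^{(\ell-1)/2}g$ has degree at most $m-2$. In this case $z$ is at most the largest zero of $L_{m-1}^{(\alpha+1)}=-(L_m^{(\alpha)})'$, and again $z\le y_0$.

The function $u(y)=(-1)^ky^{(\nu+1)/2}\mathrm e^{-y/2}L_k^{(\nu)}(y)$ is positive on $(z,\infty)$. By Szegő (1975, (5.1.2)) it solves $u''=Vu$, where
$$
V(y)=\frac{y-E}{4y}+\frac{\nu^2-1}{4y^2},\qquad E=4k+2\nu+2=4m+O(1).
$$
For complex $y$ with $|y-4m|\le m^{1/2}$, we have
$$
V(y)=\frac{y-4m+O(\kappa^2m^{1/3})}{16m}.
$$
On $(0,\infty)$, $V$ is bounded below by the increasing function $(y-E)/(4y)-1/(4y^2)$. Put $D=C_0\kappa^2m^{1/3}$ and $b=(D/m)^{1/2}$. If $C_0$ is a large enough constant, then

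- $V\le-m^{-2/3}$ on $[4m-D,4m-D/2]$, an interval of length greater than $\pi m^{1/3}$,
- $V\ge m^{-2/3}$ on $[4m+D,\infty)$,
- $|V|\le b^2$ on the complex disc $|y-4m|\le13D$.

The first property and Sturm's comparison theorem yield
$$
4m-D\le z\le y_0\le4m .
$$
Note that $bD=C_0^{3/2}\kappa^3$.

Let $\varphi(y)=u(y)/(y-z)$, with $\varphi(z)=u'(z)$. Integrating the differential equation along rays from $z$ gives $|u(y)|\le u'(z)\sinh(b|y-z|)/b$ for $|y-z|\le12D$. Hence
$$
|\varphi(y)|\le \mathrm e^{12bD}u'(z),\qquad y\in\mathbb C,\ |y-z|\le12D. \tag{3.2}
$$
We claim that
$$
u'(z)\le \mathrm e^{3bD}\varphi(y_0). \tag{3.3}
$$
This is clear if $z=y_0$, so suppose that $\eta=y_0-z>0$. On $[y_0-\eta,y_0+\eta]$ we have $u\ge0$ and $u''\le b^2u$. Variation of constants gives
$$
0\le u(y_0\pm\eta)\le u(y_0)\cosh(b\eta)\pm u'(y_0)\sinh(b\eta)/b .
$$
Therefore $|u'(y_0)|\le b\coth(b\eta)\,u(y_0)\le(b+1/\eta)\,u(y_0)$. Gronwall's inequality for $|u'|+b|u|$ now shows that
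$$
u'(z)\le \mathrm e^{b\eta}(2b+1/\eta)\,u(y_0)=\mathrm e^{b\eta}(2b\eta+1)\,\varphi(y_0),
$$
which implies (3.3).

Define
$$
\rho_\ell(y)=\frac{\varphi(y)}{\varphi(y_0)}\Big(\frac{y_0}y\Big)^{(\alpha+1)/2}\mathrm e^{(y-y_0)/2}.
$$
This is a multiple of $y^{\ell/2}L_k^{(\nu)}(y)/(y-z)$. It thus has the required form, and $\rho_0=q$. By (3.2) and (3.3),
$$
\big|\rho_\ell(y)\,\mathrm e^{-(y-y_0)/2}\big|\le \mathrm e^{C\kappa^3},\qquad |y-z|\le12D. \tag{3.4}
$$

To bound the integral in a), let $U$ be a random variable whose law is proportional to $\rho_\ell^2\,\mathrm d\mu$. The orthogonality of $L_k^{(\nu)}$ to polynomials of lower degree gives $\mathbb EU=z$. The Lebesgue density of $U$ is proportional to $u(y)^2/\{y(y-z)^2\}$. By (D), its product with $\exp(2m^{-1/3}y)$ is nonincreasing on $[4m+D,\infty)$, so that $\mathbb E(U-4m-D)^+\le m^{1/3}/2$. Consequently,
$$
\mathbb E|U-z|=2\,\mathbb E(U-z)^+\le6D,\qquad \mathbb P(|U-z|\le12D)\ge1/2 .
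$$
From (3.4) and (2.3) we obtain
$$
\int\rho_\ell^2\,\mathrm d\mu\le2\int_{z-12D}^{z+12D}\rho_\ell^2\,\mathrm d\mu\le CD\,\mathrm e^{C\kappa^3}m^\alpha \mathrm e^{-y_0}\le \mathrm e^{C\kappa^3}\lambda. \tag{3.5}
$$
Since $\mathrm e^{C\kappa^3}=m^{Cc_0^3}$, we can choose $c_0$ so small that this factor is at most $\Lambda$ in both (3.4) and (3.5). This proves a).

The function $h(y)=q(y)\mathrm e^{-(y-y_0)/2}$ satisfies $h(y_0)=1$, and $|h|\le\Lambda$ on the disc $|y-y_0|\le D$. By Schwarz's lemma, $|h(y)-1|\le2\Lambda m^{1/4}/D\le1/2$ if $|y-y_0|\le m^{1/4}$. Together with (3.4), this proves b). ∎

**Proof of Theorem 3.1.** Put $w=\min_iw_i$, and let $J$ be as in Lemma 3.3. By (2.4), it suffices to show that $w\le C\lambda/J^{d-1}$. We may therefore assume that $w\ge\lambda m^{-d}$.

Let $y_i=\|x_i\|^2/2$, and let $\theta_i$ be the direction of $x_i$ if $x_i\ne0$. Define
$$
\omega_i=w_i\,q(y_i)^2/\lambda,\qquad I=\{i\in\{1,\dots,n\}:|y_i-y_0|\le m^{1/8}\}.
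$$
By (1.1) and (3.1), $\sum_i\omega_i=1$ and $\sum_i\omega_iy_i=y_0$. Write $\|\cdot\|_\sigma$ for the norm of $L^2(\sigma)$. We will prove

(a) $\sum_{i\in I}\omega_i^2\ge w/(2\lambda)$,

(b) $\big|\sum_{i\in I}\omega_if(\theta_i)\big|\le2\|f\|_\sigma$ for each $f\in\Pi_J(\mathbb S)$,

(c) $\sum_{i\in I}\omega_i^2\le C/J^{d-1}$.

The theorem follows from (a) and (c).

*Proof of (a).* Put $\delta=\max_iy_i-y_0\ge0$. Since $\omega_i\le1$ and $y_0\le4m$,
$$
\Big(1+\frac\delta{4m}\Big)^{2m-2}\le q(y_0+\delta)^2\le\frac\lambda w\le m^d .
$$
Hence $\delta\le C\log m$, and $i\notin I$ implies $y_i<y_0-m^{1/8}$. The nonnegative numbers $y_0+\delta-y_i$ have mean $\delta$ under the weights $\omega_i$. Markov's inequality and the relation $\sum_i\omega_i(y_i-y_0)=0$ therefore give
$$
\sum_{i\notin I}\omega_i\le Cm^{-1/8}\log m,\qquad \sum_{i\in I}\omega_i(y_i-y_0)\ge0. \tag{3.6}
$$
The function $q^2$ is convex on $[y_{m,2},\infty)$ and vanishes at $y_{m,2}$. Its tangent at $y_0$ has positive slope and is thus nonpositive to the left of $y_{m,2}$. It follows that $q(y)^2\ge1+2q'(y_0)(y-y_0)$ for all real $y$. By (3.6),
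$$
\sum_{i\in I}\omega_i^2\ge\frac w\lambda\sum_{i\in I}\omega_i\,q(y_i)^2\ge\frac w\lambda\sum_{i\in I}\omega_i\ge\frac w{2\lambda}.
$$

*Proof of (b).* Decompose $f=\sum_{\ell\le J}f_\ell$ into spherical harmonics, and put
$$
P_f(x)=\sum_{\ell\le J}\rho_\ell(y)f_\ell(\theta).
$$
Since $y^{\ell/2}f_\ell(\theta)$ is a homogeneous polynomial of degree $\ell$ in $x$, we have $P_f\in\Pi_{2m}$. By (1.1) and Lemma 3.3 a),
$$
\sum_iw_iP_f(x_i)^2\le\Lambda^2\lambda\|f\|_\sigma^2,\qquad \sum_iw_i\,q(y_i)P_f(x_i)=\lambda\int f\,\mathrm d\sigma. \tag{3.7}
$$
Let $B<\infty$ be the smallest number such that $\sum_{i\in I}\omega_if(\theta_i)^2\le B^2\|f\|_\sigma^2$ for all $f\in\Pi_J(\mathbb S)$.

By Lemma 3.3 b) and Cauchy's estimates,
$$
\frac{\rho_\ell(y)}{q(y)}=1+\sum_{j\ge1}c_{\ell j}(y-y_0)^j,\qquad |c_{\ell j}|\le2\Lambda m^{-j/4}.
$$
Put $f^{[j]}=\sum_\ell c_{\ell j}f_\ell$, so that $\|f^{[j]}\|_\sigma\le2\Lambda m^{-j/4}\|f\|_\sigma$. For $i\in I$, we have
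$$
R_i:=\frac{P_f(x_i)}{q(y_i)}-f(\theta_i)=\sum_{j\ge1}(y_i-y_0)^jf^{[j]}(\theta_i).
$$
Minkowski's inequality yields
$$
\Big(\sum_{i\in I}\omega_iR_i^2\Big)^{1/2}\le4\Lambda m^{-1/8}B\,\|f\|_\sigma. \tag{3.8}
$$
The first relation in (3.7) implies $\sum_{i\in I}\omega_i\{P_f(x_i)/q(y_i)\}^2\le\Lambda^2\|f\|_\sigma^2$. Hence $B\le\Lambda+4\Lambda m^{-1/8}B$, and thus $B\le2\Lambda$.

The second relation in (3.7) can be written as
$$
\sum_{i\in I}\omega_if(\theta_i)=\int f\,\mathrm d\sigma-\frac1\lambda\sum_{i\notin I}w_i\,q(y_i)P_f(x_i)-\sum_{i\in I}\omega_iR_i .
$$
By the Cauchy–Schwarz inequality and (3.6)–(3.8), the modulus of the right-hand side is at most
$$
\big(1+C\Lambda m^{-1/16}(\log m)^{1/2}+8\Lambda^2m^{-1/8}\big)\|f\|_\sigma\le2\|f\|_\sigma .
$$

*Proof of (c).* This is an approximate form of the argument of Delsarte et al. (1977). Let $Z$ be the reproducing kernel of $\Pi_{\lfloor J/2\rfloor}(\mathbb S)$, and let $M\asymp J^{d-1}$ be the dimension of this space. Then
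$$
Z(\theta,\theta)=\int Z(\theta,\theta')^2\,\sigma(\mathrm d\theta')=M .
$$
The integral operator $T$ with kernel $Z^2$ maps $L^2(\sigma)$ into $\Pi_J(\mathbb S)$, and its norm is at most $M$ by Schur's test. Put $f=\sum_{j\in I}\omega_jZ(\cdot,\theta_j)^2$. Applying (b) to $Tf$, we get
$$
\|f\|_\sigma^2=\sum_{j\in I}\omega_j(Tf)(\theta_j)\le2M\|f\|_\sigma .
$$
A second application of (b) gives
$$
M^2\sum_{i\in I}\omega_i^2\le\sum_{i\in I}\omega_if(\theta_i)\le2\|f\|_\sigma\le4M,
$$
which proves (c). ∎

## 4. Designs of optimal order

We now show that the bound of Section 3 is attained.

**Theorem 4.1.** *For all sufficiently large $t$ and every integer $n\ge C\Phi_d(t)$, there is a Gaussian $t$-design consisting of $n$ distinct points of $\mathbb R^d$.*

Theorems 3.1 and 4.1 also determine the largest $t$ for which a design of size $n$ exists. Call this number $t_d(n)$. Since $\log\Phi_d(t+1)-\log\Phi_d(t)\to1$, we have $\log\Phi_d(t_d(n))=\log n+O(1)$. Solving for $t_d(n)$ gives the second part of the next result.

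**Corollary 4.2.** *For each $d\ge2$, we have $N_d(t)\asymp\Phi_d(t)$ as $t\to\infty$, and*
$$
t_d(n)=\log n+a(\log n)^{1/3}-\frac d6\log\log n-\frac{d-1}3\log\log\log n+O(1)\quad\text{as } n\to\infty .
$$

**Remark 4.3.** A *spherical $s$-design* is a finite subset of $\mathbb S$ on which each $f\in\Pi_s(\mathbb S)$ has average $\int f\,\mathrm d\sigma$. We use the theorem of Bondarenko et al. (2013, 2015) that, for every $s\ge1$ and every integer $N\ge Cs^{d-1}$, there is a spherical $s$-design with $N$ distinct points. For $d=2$, regular polygons suffice.

Combining a radial rule with spherical designs is a standard way to obtain *weighted* formulas, see, e.g., Dillon (2025). Our last step moves points along the gradient of a polynomial and applies Brouwer's theorem, an idea taken from Bondarenko et al. (2013). The order (1.2) is reached by using designs of strength far below $t$ on the outermost spheres.

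In this section, $m=\lceil t/4\rceil+1$ and $\lambda=\lambda_{m,1}$. We equip $\Pi_t$ with the weighted $L^2$-norm given by
$$
\|P\|_*^2=\int_{\mathbb R^d}P(x)^2\exp(-\|x\|^2)\,\mathrm dx ,
$$
and we write $\Pi_t^0$ for the orthogonal complement of the constants.

Products of normalized Hermite polynomials $h_k$ form an orthonormal basis of $\Pi_t$. These polynomials satisfy $h_k'=\sqrt{2k}\,h_{k-1}$ and $|h_k(s)|\le \mathrm e^{s^2/2}$. The sum of squares of an orthonormal basis does not depend on the basis. Hence, for every orthonormal basis $(e_j)$ of $\Pi_t$, every $P\in\Pi_t$ and every multi-index $\beta$ with $|\beta|\le2$,
$$
\sum_je_j(x)^2\le t^C\mathrm e^{\|x\|^2},\qquad |\partial^\beta P(x)|\le t^C\mathrm e^{\|x\|^2/2}\|P\|_* . \tag{4.1}
$$
The Hermite expansion also gives
$$
2\|P\|_*^2\le\sum_{j=1}^d\|\partial_jP\|_*^2,\qquad P\in\Pi_t^0. \tag{4.2}
$$
Finally, $f=P\mathrm e^{-\|x\|^2/2}$ is a combination of eigenfunctions of $-\Delta+\|x\|^2$ with eigenvalues at most $2t+d\le3t$. Thus $\int\|x\|^2f^2\le3t\int f^2$, and the ball $\|x\|^2\le6t$ carries at least half of $\int f^2$. It follows that
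$$
\|P\|_*\le t^C\max_{\|x\|^2\le6t}|P(x)|\,\mathrm e^{-\|x\|^2/2}. \tag{4.3}
$$

The proof of Theorem 4.1 rests on three lemmas. The first one shows that harmonics of high degree are negligible on large spheres. Let $P_{>J}$ be the part of $P$ made up of spherical harmonics of degree greater than $J$.

**Lemma 4.4.** *If $t^{2/3}\le J\le t$, $P\in\Pi_t$ and $\|x\|^2\ge2t-J^2/(8t)$, then*
$$
|P_{>J}(x)|\,\mathrm e^{-\|x\|^2/2}\le t^C\exp\Big(-\frac{J^3}{70t^2}\Big)\|P\|_* .
$$

**Proof.** Put $r=\|x\|$. The space $\Pi_t$ has an orthonormal basis consisting of multiples of $r^\ell L_k^{(\nu)}(r^2)Y(\theta)$, where $\nu=\alpha+\ell$, $2k+\ell\le t$, and $Y$ is a spherical harmonic of degree $\ell$. For such a basis element $e$, write
$$
e(x)\,\mathrm e^{-r^2/2}=r^{-(d-1)/2}u(r)Y(\theta).
$$
By Szegő (1975, (5.1.2)), $u''=Vu$, where
$$
V(r)=r^2+\frac{\nu^2-1/4}{r^2}-(4k+2\ell+d).
$$
Suppose that $\ell>J$, and put $r_0^2=2t-J^2/(4t)$. The function $r^2+J^2/r^2$ increases for $r\ge r_0$. For these $r$,
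$$
V(r)\ge r_0^2+\frac{J^2}{2t}-2t-d\ge\frac{J^2}{9t}.
$$
If $r^2\ge2t-J^2/(8t)$, then $r-r_0\ge J^2/(16\sqrt2\,t^{3/2})$. Since $48\sqrt2<70$, (D) gives
$$
|e(r\theta)|\,\mathrm e^{-r^2/2}\le\exp\Big(-\frac{J^3}{70t^2}\Big)|e(r_0\theta)|\,\mathrm e^{-r_0^2/2}.
$$
Now expand $P_{>J}$ in this basis, and use the Cauchy–Schwarz inequality and (4.1) at the point $r_0\theta$. ∎

Call the largest node of a quadrature rule for $\mu$ its *outer* node, and call the other nodes *inner*. Let $\Xi$ be the set of the $2m-1$ inner nodes of $G_m$ and $G_{m+1}$. By (2.1), the weight of $\xi\in\Xi$ in its rule is $\lambda(\xi)=1/K_m(\xi)$. Write $S_y=\{x:\|x\|^2/2=y\}$, and let $\sigma_y$ be the uniform distribution on $S_y$. The second lemma shows that the inner spheres control a polynomial.

**Lemma 4.5.** *For each $Q\in\Pi_t$,*
$$
\|Q\|_*^2\le t^C\sum_{\xi\in\Xi}\lambda(\xi)\,\mathrm e^{-\xi}\int Q^2\,\mathrm d\sigma_\xi .
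$$

**Proof.** Put $y'=y_{m,1}$, $y''=y_{m+1,1}$ and $W=p_mp_{m+1}$. The Lagrange basis polynomial for the node $\xi$ of $\Xi$ is
$$
\frac{(\xi-y')(\xi-y'')}{W'(\xi)}\cdot\frac{W(y)}{(y-y')(y-y'')(y-\xi)}.
$$
The Christoffel–Darboux formula gives $K_m(\xi)=\sqrt{(m+1)(m+1+\alpha)}\,|W'(\xi)|$. So the first factor has modulus at most $t^C\lambda(\xi)$.

The second factor, multiplied by $\mathrm e^{-y}$, is the divided difference of the function $s\mapsto W(s)\mathrm e^{-s}$ at the points $y,y',y'',\xi$. By (2.5), it is bounded by $t^C$ for $y\ge0$. Thus each polynomial $g$ of degree at most $2m-2$ satisfies
$$
|g(y)|\,\mathrm e^{-y}\le t^C\sum_{\xi\in\Xi}\lambda(\xi)|g(\xi)|,\qquad y\ge0. \tag{4.4}
$$

For fixed $\theta$ and real $r$, write $Q(r\theta)=g_1(r^2/2)+r\,g_2(r^2/2)$. The degrees of $g_1$ and $g_2$ are at most $t/2\le2m-2$. By (2.6), both $|g_1(\xi)|$ and $|g_2(\xi)|$ are at most $t\max_{S_\xi}|Q|$. Now (4.3) and (4.4) yield
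$$
\|Q\|_*\le t^C\sum_{\xi\in\Xi}\lambda(\xi)\max_{S_\xi}|Q| .
$$
Square this inequality and apply the Cauchy–Schwarz inequality. The assertion follows from $\max_{S_\xi}Q^2\le\dim\Pi_t(\mathbb S)\int Q^2\,\mathrm d\sigma_\xi$ and $\lambda(\xi)\le t^C\mathrm e^{-\xi}$. ∎

The third lemma removes rounding errors at the outer nodes.

**Lemma 4.6.** *Suppose that $n\lambda\ge m^{1/2}$. There are a positive rule $G^*$ with $m+1$ positive nodes, exact for $\mu$ up to degree $2m$, and numbers $\tau_1,\tau_2,\tau_3\ge1/4$ with sum one, such that the rule*
$$
G=\tau_1G_m+\tau_2G_{m+1}+\tau_3G^*
$$
*has the following properties. Nodes of different summands are counted separately.*

a) *The three outer nodes lie in $[y_{m,1},y_{m+2,1}]$. Their weights in $G$ are of order $\lambda$ and are integer multiples of $1/n$.*

b) *Each inner node $y$ satisfies $y\le y_{m+2,2}$, and its weight in $G$ is at least $t^{-C}\mathrm e^{-y}$.*

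**Proof.** Let $\zeta\in[y_{m+1,1},y_{m+2,1}]$. The polynomial $p_m(\zeta)p_{m+1}-p_{m+1}(\zeta)p_m$ has simple real zeros $\zeta=\zeta_1>\dots>\zeta_{m+1}$. The rule $G^\zeta$ with these nodes and the weights $1/K_m(\zeta_j)$ is exact up to degree $2m$, see Freud (1971, Chapter I). The function $p_{m+1}/p_m$ increases between its poles and is nonnegative at $\zeta$. Hence $\zeta_j\ge y_{m+1,j}>0$.

We claim that $\zeta_2<y_{m+2,2}$. The polynomial $(y-\zeta_1)(y-\zeta_2)\prod_{j\ge3}(y-\zeta_j)^2$ has degree $2m$ and vanishes at all nodes of $G^\zeta$, so its integral is zero. It cannot vanish at all nodes of $G_{m+2}$, and it is therefore negative at one of them. That node lies in $(\zeta_2,\zeta_1)$ and thus differs from $y_{m+2,1}$, which proves the claim. The inner nodes of $G_m$ and $G_{m+1}$ are at most $y_{m+2,2}$ by interlacing. In view of (2.5), b) holds for $G^*=G^\zeta$ and any admissible $\tau_j$.

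By (2.2) and (2.3), $\lambda_{k+1,1}/\lambda_{k,1}\to \mathrm e^{-4}$. Since $n\lambda\to\infty$, we can choose $\tau_1,\tau_2=1/3+o(1)$ such that $n\tau_1\lambda_{m,1}$ and $n\tau_2\lambda_{m+1,1}$ are integers. Put $\tau_3=1-\tau_1-\tau_2$.

By (2.1), $K_m(y_{m+2,1})=(1-O(1/m))/\lambda_{m+2,1}$. So, as $\zeta$ runs through its interval, $1/K_m(\zeta)$ decreases continuously from $\lambda_{m+1,1}$ to $(\mathrm e^{-4}+o(1))\lambda_{m+1,1}$. Consequently, $n\tau_3/K_m(\zeta)$ is an integer for some $\zeta$, and we take $G^*=G^\zeta$. ∎

**Proof of Theorem 4.1.** Put $J=\lceil At^{2/3}(\log t)^{1/3}\rceil$, where $A\ge1$ will be chosen at the end. No exponent in a factor $t^{\pm C}$ below depends on $A$, provided that $t$ is large in terms of $A$. By (2.4), it suffices to treat integers $n\ge C'J^{d-1}/\lambda$, where $C'$ is a large constant. Let $G$ be the rule of Lemma 4.6. We first construct an approximate design and then make it exact.

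*The approximate design.* To each node $y$ of $G$, with weight $w_y$, we assign an integer $n_y$. At an outer node, we take $n_y=nw_y$. At the inner nodes, we round $nw_y$ up or down in such a way that $\sum_yn_y=n$.

Since $n\ge1/\lambda$ and $a_2>a_1$, (2.2) and (2.3) give
$$
n\exp(-y_{m+2,2})\ge\exp(ct^{1/3}). \tag{4.5}
$$
By Lemma 4.6 b), $nw_y$ thus exceeds any fixed power of $t$ at each inner node. In particular, $w_y/2\le n_y/n\le2w_y$.

By Remark 4.3, we can place on $S_y$ a dilated spherical design of $n_y$ points. We take strength $2t$ if $y$ is inner and strength $J$ if $y$ is outer. After rotating the designs on coinciding spheres, we obtain distinct points $z_1,\dots,z_n$. They all lie in the ball $\|x\|^2\le6t$.

Let $P\in\Pi_t$. The spherical mean $\int P\,\mathrm d\sigma_y$ is a polynomial in $y$ of degree at most $t/2$, and hence
$$
\mathbb EP(X)=\sum_yw_y\int P\,\mathrm d\sigma_y .
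$$
We compare this sum with $n^{-1}\sum_iP(z_i)$. On an inner sphere, the only error comes from rounding, and it is bounded by means of (4.1) and (4.5). On an outer sphere, the error is at most $w_y\max_{S_y}|P_{>J}|$. There we have $w_y\mathrm e^y\le t^C$ and $2y\ge2t-Ct^{1/3}\ge2t-J^2/(8t)$, so that Lemma 4.4 applies. Altogether,
$$
\Big|\frac1n\sum_{i=1}^nP(z_i)-\mathbb EP(X)\Big|\le t^C\varepsilon\|P\|_*,\qquad \varepsilon=t^{-A^3/70}+\exp(-ct^{1/3}). \tag{4.6}
$$

Let $\mathcal M$ be the set of indices of all points except those assigned to the inner nodes of $G^*$. By (2.6) and Lemma 4.6 a),
$$
\frac1n\sum_{i\in\mathcal M}\mathrm e^{\|z_i\|^2/2}\le t^C. \tag{4.7}
$$
Now let $P\in\Pi_t^0$, and apply Lemma 4.5 to $Q=\partial_jP$. The designs on the inner spheres integrate $Q^2$ exactly, and $n_\xi/n\ge\lambda(\xi)/8$ for $\xi\in\Xi$. Summing over $j$ and using (4.2), we obtain
$$
\frac1n\sum_{i\in\mathcal M}\mathrm e^{-\|z_i\|^2/2}\|\nabla P(z_i)\|^2\ge t^{-C}\|P\|_*^2. \tag{4.8}
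$$

*The exact design.* For $P\in\Pi_t^0$, put $v_P(x)=\mathrm e^{-\|x\|^2/2}\nabla P(x)$ and
$$
x_i(P)=\begin{cases}z_i+v_P(z_i),& i\in\mathcal M,\\ z_i,& i\notin\mathcal M.\end{cases}
$$
Define $F(P)\in\Pi_t^0$ by
$$
\langle F(P),Q\rangle_*=\frac1n\sum_{i=1}^nQ(x_i(P))-\mathbb EQ(X),\qquad Q\in\Pi_t^0 .
$$
The map $F$ is continuous. The right-hand side vanishes for constant $Q$, so each zero of $F$ yields a Gaussian $t$-design.

By (4.1), both $v_P$ and its Jacobian matrix are bounded by $t^C\|P\|_*$ on the ball $\|x\|^2\le6t$. Suppose that $\|P\|_*\le t^{-C_1}$, where $C_1$ is a large constant that depends only on $d$. Then $v_P$ has Lipschitz constant less than one on this ball. Moreover, $\|x\|^2\le\|z_i\|^2+1$ on the segment from $z_i$ to $x_i(P)$. For $i\in\mathcal M$, Taylor's formula and (4.1) give
$$
P(x_i(P))\ge P(z_i)+\mathrm e^{-\|z_i\|^2/2}\|\nabla P(z_i)\|^2-t^C\mathrm e^{\|z_i\|^2/2}\|P\|_*^3 .
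$$
We sum over $i$ and use (4.6)–(4.8). After increasing $C_1$ if necessary, it follows that
$$
\langle F(P),P\rangle_*\ge t^{-C_1}\|P\|_*^2-t^{C_1}\|P\|_*^3-t^{C_1}\varepsilon\|P\|_* .
$$
Now choose $A^3=420\,C_1$, so that $\varepsilon\le2t^{-6C_1}$. On the sphere $\|P\|_*=t^{-3C_1}$, we then have
$$
\langle F(P),P\rangle_*\ge t^{-7C_1}-3t^{-8C_1}>0 .
$$
Hence $F$ has a zero $P_0$ in the ball bounded by this sphere. Otherwise, by Brouwer's theorem, the map $P\mapsto-t^{-3C_1}F(P)/\|F(P)\|_*$ would have a fixed point. This point would lie on the sphere and satisfy $\langle F(P),P\rangle_*<0$.

It remains to make the points distinct. The map $x\mapsto x+v_{P_0}(x)$ is injective on the ball $\|x\|^2\le6t$, so the points $x_i(P_0)$, $i\in\mathcal M$, are distinct. The other points form dilated spherical $2t$-designs. Each of these can be rotated without changing any moment of order at most $t$, and generic rotations remove all coincidences. ∎

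## 5. Conclusions

We have found the exact order of the smallest Gaussian $t$-design in every fixed dimension $d\ge2$. This is the counterpart, for the normal distribution, of the theorem of Bondarenko et al. (2013) on the sphere. It determines, up to a bounded error, the highest order up to which a sample of size $n$ can have normal moments. Theorems 3.1 and 4.1 also show that unequal weights cannot raise the smallest weight of a positive cubature formula by more than a constant factor.

The factors in (1.2) have separate origins. The outermost layer of a design has mass of order $t^{d/2-2/3}\exp(-t+at^{1/3})$ in our construction, and its points have angular resolution $t^{-2/3}(\log t)^{-1/3}$. The logarithm appears because harmonics of degree $J$ are damped there at the rate $\exp(-cJ^3/t^2)$, which has to offset a power of $t$.

We do not know whether $N_d(t)/\Phi_d(t)$ converges. Our constants depend on $d$, so the results say nothing about growing dimension, and the existence proof does not provide explicit points.
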